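\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\B}{\mathbb B}
\newcommand{\M}{\mathbb M}
\newcommand{\PP}{\mathbb P}
\newcommand{\up}{{\scriptstyle\nearrow}}
\newcommand{\dw}{{\scriptstyle\searrow}}
\newcommand{\hd}{\operatorname{hd}}

\title{Short Proofs for Most Permissive Boolean Networks\\(Technical Report)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Chatain, Haar, Kol\v{c}\'ak and Paulev\'e \cite{TR,MPBNs} proved that the most permissive
semantics of a Boolean network (BN) is a complete and minimal abstraction of its multivalued
refinements, and that its reachability and attractors can be decided low in the polynomial
hierarchy. This result consists of Theorems 1--4 of \cite{TR}.

The present report proves all four theorems from the definitions, under the same numbers.
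Two observations replace the long parts of the original argument:
\begin{itemize}
\item the set of configurations reachable from $x$ lies between two hypercubes: the smallest trap
  space $T$ containing $x$, and the hypercube spanned by the image of $T$. A target that falls
  between the two singles out a component that can be frozen. Hence reachability is in P for
  locally-monotonic BNs and in P$^{\text{NP}}$ in general, with no need for a normal form of traces;
\item one refinement, given by a closed formula, reproduces all most permissive traces. On the
  levels $0,1,2,3$, it moves each component towards $3/2$ whenever the BN allows it. Hence no
  refinement has to be built and revised along the trace.
\end{itemize}

The argument for completeness, which was already short, is kept and reused as a lemma. The proofs
also give more than the original statements: the refinement does not depend on the trace, and
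reachability in general BNs is NP-complete.
\end{abstract}

\section{Boolean networks}

We write $\B:=\{0,1\}$ and $[n]:=\{1,\dots,n\}$. The elements of $[n]$ are \emph{components}, and
vectors indexed by them are \emph{configurations}. For two configurations $x,y$, we let
$\Delta(x,y):=\{i\in[n]\mid x_i\neq y_i\}$. A starred arrow stands for a reflexive and transitive
closure.

\begin{definition}[Boolean network]
A BN with $n$ components is a map $f=(f_1,\dots,f_n):\B^n\to\B^n$. For $X\subseteq\B^n$, the set of
values taken on $X$ by the \emph{local function} $f_i$ is written $f_i(X)$.
\end{definition}

\begin{definition}[Locally-monotonic BN]
We call $f$ \emph{locally monotonic} if each $f_i$ is non-decreasing for some order $\preceq^i$ on
$\B^n$ which is a product of $n$ orders, each equal to $\leq$ or to $\geq$.
\end{definition}

\begin{example}\label{ex:bn}
The BN $f(x)=(1,\ x_1,\ \neg x_1)$ on three components is locally monotonic: take all factors equal
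to $\leq$ in $\preceq^1$ and $\preceq^2$, and to $\geq$ in $\preceq^3$.
\end{example}

\section{Most Permissive Boolean Networks}

Throughout this section, $f$ is a BN with $n$ components.

\subsection{Definitions}

We first recall the semantics, grouping its transitions into two kinds. We then bound its reachable
sets by hypercubes.

\subsubsection{With dynamic states}

Components take their states in $\PP:=\{0,\up,\dw,1\}$, where $\up$ and $\dw$ are called
\emph{dynamic}. A dynamic state can be read as either Boolean value, so the readings of
$u\in\PP^n$ form the set
\[
  \gamma(u):=\{x\in\B^n\mid x_i=u_i\text{ whenever }u_i\in\B\}\enspace.
\]
The \emph{heading} of a state is given by $\hd(0)=\hd(\dw)=0$ and $\hd(1)=\hd(\up)=1$.

\begin{definition}[Most permissive semantics]
For $u,v\in\PP^n$, we write $u\to v$ if $\Delta(u,v)$ is a single component $i$, which is said to
\emph{move}, and one of the following holds:
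\begin{itemize}
\item $i$ \emph{turns}: $v_i$ is dynamic, $\hd(v_i)\neq\hd(u_i)$, and $\hd(v_i)\in f_i(\gamma(u))$;
\item $i$ \emph{settles}: $u_i$ is dynamic and $v_i=\hd(u_i)$.
\end{itemize}
A \emph{trace} is a sequence $u^0\to\dots\to u^k$. For $x\in\B^n$, we let
$\rho(x):=\{y\in\B^n\mid x\to^* y\}$.
\end{definition}

A turn leads from $0$ or $\dw$ to $\up$, or from $1$ or $\up$ to $\dw$. Settling leads from $\up$
to $1$, or from $\dw$ to $0$. These are the six transitions of \cite[Definition~3]{TR}, with the
same conditions.

Only a turn can leave a Boolean state or change a heading. So if a trace from $x\in\B^n$ to
$y\in\B^n$ moves $i$, then $i$ has a last turn, which gives it the heading $y_i$. Therefore
\begin{equation}\label{eq:last}
  y_i\in f_i(\gamma(u))\quad\text{for some configuration $u$ of that trace.}
\end{equation}
In the other direction, changes that are allowed in the same configuration can all be carried out.

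\begin{lemma}\label{lem:moves}
Let $u,v\in\PP^n$ be such that every $i\in\Delta(u,v)$ satisfies $u_i\neq\hd(v_i)$ and
$\hd(v_i)\in f_i(\gamma(u))$. Then $u\to^* v$, in at most $2n$ transitions.
\end{lemma}
\begin{proof}
Turn, one after the other, the components with $\hd(u_i)\neq\hd(v_i)$. Each of these turns is
allowed in $u$, and stays allowed because turns never shrink $\gamma$. Every $i\in\Delta(u,v)$ now
has heading $\hd(v_i)$. It is also dynamic, since either it has turned or
$u_i\neq\hd(v_i)=\hd(u_i)$. Settle those for which $v_i\in\B$. \qed
\end{proof}

\subsubsection{With hypercubes}

The following image operator is that of Klarner, Bockmayr and Siebert \cite{KBS}.

\begin{definition}[Hypercube, trap space]
A \emph{hypercube} is a product $H=H_1\times\dots\times H_n$ of non-empty subsets of $\B$. We let
\[
  f[H]:=f_1(H)\times\dots\times f_n(H)\enspace,
\]
and call $H$ a \emph{trap space} if $f[H]\subseteq H$.
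\end{definition}

To \emph{saturate} $x\in\B^n$, start from $x$ and, as long as some component in a Boolean state can
turn, turn it. This stops after at most $n$ turns.

\begin{lemma}\label{lem:bounds}
Let $z$ be obtained by saturating $x\in\B^n$. Then $T(x):=\gamma(z)$ is the smallest trap space
containing $x$. It contains $\gamma(u)$ whenever $x\to^* u$, and
\begin{equation}\label{eq:bounds}
  f[T(x)]\ \subseteq\ \rho(x)\ \subseteq\ T(x)\enspace.
\end{equation}
\end{lemma}
\begin{proof}
No Boolean component of $z$ can turn, that is, $f_i(\gamma(z))=\{z_i\}$ whenever $z_i\in\B$. So
$\gamma(z)$ is a trap space, and it contains $x$.

Let $H$ be any trap space containing $x$. If $\gamma(u)\subseteq H$, a component with $H_i=\{b\}$
has $u_i=b$ and $f_i(\gamma(u))=\{b\}$, so it cannot move. By induction, $\gamma(u)\subseteq H$
whenever $x\to^* u$. The case $u=z$ shows that $\gamma(z)$ is the smallest such $H$. The case
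$H=\gamma(z)$ gives the second claim, and thus $\rho(x)\subseteq T(x)$.

Finally, if $y\in f[\gamma(z)]$, then $z\to^* y$ by Lemma~\ref{lem:moves}. \qed
\end{proof}

\subsection{Relation with quantitative refinements}

Let $\M:=\{0,\dots,m\}$, with $m\geq1$, be a set of \emph{levels}. The Boolean readings of
$p\in\M^n$ form the hypercube
\[
  \beta(p):=\{x\in\B^n\mid x_i=0\text{ whenever }p_i=0,\text{ and }x_i=1\text{ whenever }p_i=m\}
  \enspace.
\]

\begin{definition}[Multivalued network, refinement]
A \emph{multivalued network} is a map $F:\M^n\to\{-1,0,1\}^n$. For distinct $p,q\in\M^n$, it has an
asynchronous transition $p\to_F q$ if $q_i=p_i+F_i(p)$ for all $i\in\Delta(p,q)$. It \emph{refines}
$f$ if, for all $p$ and $i$,
\[
  F_i(p)>0\Rightarrow 1\in f_i(\beta(p))
  \qquad\text{and}\qquad
  F_i(p)<0\Rightarrow 0\in f_i(\beta(p))\enspace.
\]
\end{definition}

\subsubsection{Completeness}

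Let $\alpha(p)$ be the set of those $u\in\PP^n$ such that, for all $i$,
$u_i=0\Leftrightarrow p_i=0$ and $u_i=1\Leftrightarrow p_i=m$. Each of them satisfies
$\gamma(u)=\beta(p)$, which makes completeness an instance of Lemma~\ref{lem:moves}.

\begin{theorem}\label{thm:complete}
Let $F$ refine $f$, let $p\to_F q$, and let $u\in\alpha(p)$. Then $u\to^* v$, where
$v\in\alpha(q)$ is given by
\[
  v_i:=\begin{cases}
    \up & \text{if }p_i<q_i<m\\
    \dw & \text{if }p_i>q_i>0\\
    0   & \text{if }q_i=0\\
    1   & \text{if }q_i=m\\
    u_i & \text{otherwise.}
  \end{cases}
\]
\end{theorem}
\begin{proof}
If $q_i=p_i$, then $v_i=u_i$. If $q_i>p_i$, then $\hd(v_i)=1$; moreover $u_i\neq1$ because $p_i<m$,
and $1\in f_i(\beta(p))=f_i(\gamma(u))$ because $F_i(p)>0$. The case $q_i<p_i$ is symmetric. So
Lemma~\ref{lem:moves} applies. \qed
\end{proof}

For an ODE with vector field $F:\mathbb R_{\geq0}^n\to\mathbb R^n$, read the definitions of
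$\beta$, $\alpha$ and refinement with $m=\infty$. Given $u\in\alpha(p)$, let $v_i$ be $\up$ if
$F_i(p)>0$, be $\dw$ if $F_i(p)<0<p_i$, and be $u_i$ otherwise. If $F$ refines $f$, the same check
gives $u\to^* v$, which is \cite[Corollary~1]{TR}.

\subsubsection{Minimality}

We turn to the converse. Theorem~\ref{thm:minimal} reproduces whole traces in a refinement, and
Proposition~\ref{pro:ends} does the same for reachability between extreme configurations. Both use
the network in which every component moves towards a given point $c\in\mathbb R^n$ whenever $f$
allows it:
\begin{equation}\label{eq:Fc}
  F^c_i(p):=\begin{cases}
    1  & \text{if }p_i<c_i\text{ and }1\in f_i(\beta(p))\\
    -1 & \text{if }p_i>c_i\text{ and }0\in f_i(\beta(p))\\
    0  & \text{otherwise.}
  \end{cases}
\end{equation}
This network refines $f$ by its very definition.

\begin{definition}[Trace refinement]\label{def:trace}
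Let $F$ refine $f$, and let $u^0\to\dots\to u^k$ be a trace with $u^0\in\B^n$. A sequence
$p^0\to_F\dots\to_F p^l$ is a \emph{trace refinement} of it if some map
$\kappa:\{0,\dots,k\}\to\{0,\dots,l\}$ has these properties:%
\footnote{In \cite[Definition~9]{TR} the initial condition is printed without the factor $m$. We
follow the proof given there, which starts from $m\cdot u^0$.}
\begin{enumerate}
\item $\kappa$ is non-decreasing;
\item $\kappa(0)=0$ and $\kappa(k)=l$;
\item $p^0=m\cdot u^0$ and, for all $t$ and $i$, $u^t_i=0$ implies $p^{\kappa(t)}_i<m$, and
  $u^t_i=1$ implies $p^{\kappa(t)}_i>0$;
\item if $u^{t-1}\to u^t$ turns $i$ to $\up$ (resp.\ $\dw$), then $F_i(p^{\kappa(t-1)})$ is $1$
  (resp.\ $-1$).
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:minimal}
Let $m=3$ and $c=(\frac32,\dots,\frac32)$. Every trace of $f$ that starts in $\B^n$ has a trace
refinement in the refinement $F^c$ of $f$.
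\end{theorem}
\begin{proof}
Given the trace $u^0\to\dots\to u^k$, define $q^0,\dots,q^k\in\M^n$ by
\[
  q^t_i:=\begin{cases}
    3u^0_i       & \text{if $i$ does not move in the first $t$ transitions}\\
    1+\hd(u^t_i) & \text{otherwise.}
  \end{cases}
\]
Only the components that have not yet moved are at level $0$ or $3$, and these have
$u^t_i=u^0_i$. Hence
\[
  \text{(a)}\quad\gamma(u^t)\subseteq\beta(q^t)\enspace,
  \qquad\qquad
  \text{(b)}\quad q^t_i\geq2\iff\hd(u^t_i)=1\enspace.
\]

We join $q^{t-1}$ to $q^t$ in $F^c$. If $u^{t-1}\to u^t$ settles a component, then that component
has moved before and keeps its heading, so $q^t=q^{t-1}$. Otherwise some $i$ turns, say to $\up$,
the other case being symmetric. Then $q^{t-1}_i\leq1$ by (b), and $1\in f_i(\beta(q^{t-1}))$ by
(a), so
\begin{equation}\label{eq:sign}
  F^c_i(q^{t-1})=1\enspace.
\end{equation}
To obtain $q^t$ we must raise component $i$ to level $2$. From level $1$, one transition does so.
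From level $0$, two transitions do so: the first one only enlarges $\beta$, so $F^c_i$ is still $1$
after it.

Concatenate these paths, and let $\kappa(t)$ be the total length of the first $t$ of them, so that
$p^{\kappa(t)}=q^t$. Properties 1 and 2 are then immediate. Property 3 follows from
$q^0=3\cdot u^0$ and (b), and property 4 is \eqref{eq:sign}. \qed
\end{proof}

\begin{proposition}\label{pro:ends}
Let $y\in\B^n$, $m=2$, and $c_i=y_i+\frac12$ for all $i$. If $y\in\rho(x)$, then
$2\cdot x\to_{F^c}^* 2\cdot y$.
\end{proposition}
\begin{proof}
Take a trace $x=u^0\to\dots\to u^k=y$. Let $q^t_i$ be $2x_i$ if $i$ does not move in the first $t$
transitions, and $1$ otherwise. Then $\gamma(u^t)\subseteq\beta(q^t)\subseteq\beta(q^k)$.

If $q^t\neq q^{t-1}$, then transition $t$ is the first move of some $i$, hence a turn with new
heading $1-x_i$. Thus $1-x_i\in f_i(\beta(q^{t-1}))$ and, as $0<c_i<2$, we get
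$q^{t-1}\to_{F^c}q^t$. So $q^k$ is reachable from $2\cdot x$.

In $q^k$, a component that never moved is already at level $2y_i$. Any other one is at level $1$
and has $F^c_i(q^k)=2y_i-1$ by \eqref{eq:last}. Updating all of the latter at once yields
$2\cdot y$. \qed
\end{proof}

\subsection{Computational complexity}

Local functions are given by formulas or circuits. A locally-monotonic BN comes with its orders
$\preceq^i$, a convention that is implicit in \cite{TR} and explicit in \cite{RP} (see also
Remark~\ref{rem:orders}).

A \emph{test} asks whether $b\in f_i(H)$, for a value $b\in\B$, a component $i$ and a hypercube
$H$. In general this is an NP question. For a locally-monotonic BN, it is answered by evaluating
$f_i$ at the $\preceq^i$-greatest element of $H$ if $b=1$, and at the least one if $b=0$.

\subsubsection{Reachability}

The bounds \eqref{eq:bounds} either decide an instance or show how to simplify the network. This
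gives Theorem~\ref{thm:reach}. The existence of short traces, Corollary~\ref{cor:np}, then comes as
a consequence.

\begin{theorem}\label{thm:reach}
Given $f$ and $x,y\in\B^n$, one can decide whether $y\in\rho(x)$ in polynomial time with $O(n^3)$
tests. The problem is therefore in P for locally-monotonic BNs, and in P$^{\text{NP}}$ for
arbitrary BNs.
\end{theorem}
\begin{proof}
Compute $T:=T(x)$ by saturation, and then $f[T]$, with $O(n^2)$ tests. By \eqref{eq:bounds}, the
answer is no if $y\notin T$, and yes if $y\in f[T]$.

Otherwise, pick $i$ with $y_i\notin f_i(T)$. No trace from $x$ to $y$ moves $i$, since
\eqref{eq:last} and Lemma~\ref{lem:bounds} would give $y_i\in f_i(\gamma(u))\subseteq f_i(T)$. Now
\emph{freeze} $i$, that is, replace $f_i$ by the constant $x_i$. The traces from $x$ of the new BN
are exactly those of the old BN that do not move $i$. So the answer is unchanged, and we start
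again with the new BN.

A frozen component is never picked again: it has $T_i=\{x_i\}=f_i(T)$, so $y\in T$ implies
$y_i\in f_i(T)$. Hence there are at most $n+1$ rounds. \qed
\end{proof}

\begin{example}
In Example~\ref{ex:bn}, with $x=000$, we have $T=\B^3$ and $f[T]=\{1\}\times\B^2$. The targets
$001$ and $010$ both lead to freezing component $1$. After that, $T=\{000,001\}$ and
$f[T]=\{001\}$. So $001$ is reachable and $010$ is not.
\end{example}

\begin{corollary}\label{cor:np}
If $y\in\rho(x)$, then some trace from $x$ to $y$ has at most $3n$ transitions. For arbitrary BNs,
reachability is NP-complete.
\end{corollary}
\begin{proof}
In the last round, saturation followed by Lemma~\ref{lem:moves} leads from $x$ to $y$ in at most
$n+2n$ transitions, and this is also a trace of the initial BN. Together with one element of
$\gamma(u)$ justifying each turn, it is a certificate that can be checked in polynomial time.

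For hardness, take a formula $\varphi$ in $n-1$ variables, and let $f_i:=1$ for $i<n$ and
$f_n:=\varphi$. If $\varphi$ is satisfiable, then $T(0^n)=\B^n$ and
$1^n\in f[\B^n]\subseteq\rho(0^n)$. If it is not, no trace from $0^n$ moves component $n$. \qed
\end{proof}

\begin{remark}\label{rem:orders}
If $\varphi$ has at most one satisfying assignment, the BN just constructed is locally monotonic.
A polynomial satisfiability algorithm for such formulas would imply NP${}={}$RP \cite{VV}. This is
why the orders $\preceq^i$ have to be available, and not merely promised to exist.
\end{remark}

\subsubsection{Attractors}

An \emph{attractor} is a non-empty set $A\subseteq\B^n$ such that $\rho(x)=A$ for all $x\in A$.%
\footnote{This is the usual notion, and the one used in the proofs of \cite{TR}. The definition
printed there asks only that $\rho$ be constant on $A$.}
On a trap space that is minimal for inclusion, the two bounds \eqref{eq:bounds} coincide, and this
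identifies the attractors. Their complexity follows directly from Theorem~\ref{thm:reach}.

\begin{proposition}\label{pro:attractors}
The attractors of $f$ are exactly its minimal trap spaces.
\end{proposition}
\begin{proof}
Let $H$ be a minimal trap space. From $f[H]\subseteq H$ we get $f[f[H]]\subseteq f[H]$, so
$f[H]=H$ by minimality. For $x\in H$ we also have $T(x)=H$, and \eqref{eq:bounds} gives
$\rho(x)=H$. So $H$ is an attractor.

Conversely, let $x$ lie in an attractor $A$, and take a minimal trap space $H\subseteq T(x)$. Then
$H=f[H]\subseteq f[T(x)]\subseteq\rho(x)=A$. Any $y\in H$ therefore gives $A=\rho(y)=H$. \qed
\end{proof}

\begin{theorem}\label{thm:attractors}
Given $f$ and $x\in\B^n$, the question whether $x$ lies in an attractor is in coNP for
locally-monotonic BNs, and in coNP$^{\text{coNP}}$ for arbitrary BNs.
\end{theorem}
\begin{proof}
Since reachability is reflexive and transitive, $x$ lies in no attractor if and only if some
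$y\in\rho(x)$ has $x\notin\rho(y)$. Guess $y$, and check both conditions by
Theorem~\ref{thm:reach}. This puts the complementary problem in NP in the first case, and in
NP$^{\text{NP}}={}$NP$^{\text{coNP}}$ in the second. \qed
\end{proof}

\section{Discussion}

The closest proofs that we know of are the original ones \cite{TR,MPBNs}, and we use several of
their ideas. Lemma~\ref{lem:moves} is the completeness argument of \cite{TR}, stated so that it can
be reused; we claim no new idea for Theorem~\ref{thm:complete}. The inclusions \eqref{eq:bounds}
can be read off Propositions 2 and 3 of \cite{TR}, which are given there without formal proof. The
criterion behind Theorem~\ref{thm:attractors} is the one that the appendix of \cite{TR} applies to
the classical update modes. The simplification lies mainly in Theorems~\ref{thm:minimal}
and~\ref{thm:reach}.

For minimality, coding $\dw$ and $\up$ by the levels $1$ and $2$, and doing nothing when a
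component settles, both come from \cite{TR}. There, an initial network is defined and shown to be a
refinement. It is then overwritten along the trace, and after each change one must check that it
is still a refinement and that the earlier transitions survive. Formula \eqref{eq:Fc} removes this
induction on networks together with all three checks. It also exchanges the quantifiers, since one
refinement serves for every trace. The growing hypercube $\beta(q^t)$ plays the role of the subcube
spanned by past configurations in the memory-based presentation of Gadouleau, Paulev\'e and Riva
\cite{GPR}. De Chancel, Moss\'e, Naldi and Remy \cite{CMNR} also simulate the whole semantics in a
single network, but theirs is a BN with $3n$ components rather than a refinement.

For reachability, our algorithm is the procedure of \cite[Lemma~2]{TR}, except that components are
excluded one at a time. What changes is its justification. The original proof first rearranges an
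arbitrary trace into three phases. It then uses closure under intersection to obtain a least valid
set of excluded components, and compares the successive iterates with that set. None of these three
steps is needed once an exclusion is seen as a change of network that preserves the answer. The
hypercube $f[T(x)]$ is also the first of the ``spaces'' enumerated by the simulation algorithm of
Roncalli and Paulev\'e \cite{RP}. Discarding unusable transitions and starting again is likewise
the pattern of the reachability algorithm of Fraca and Haddad for continuous Petri nets \cite{FH}.
Haar and Kol\v{c}\'ak \cite{HK} relate such nets to the most permissive semantics, by means of the
three-phase form.

The bound $3n$ in Corollary~\ref{cor:np} is that of \cite[Lemma~1]{TR}. Membership in NP could be
deduced from that lemma too, although \cite{TR} does not state it. For lower bounds concerning
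minimal trap spaces, we refer to Moon, Lee and Paulev\'e \cite{MLP}.

Finally, the network $F^c$ takes full advantage of the breadth of the refinement criterion. For
instance, $F^c_i$ depends on $p_i$ even when $f_i$ does not depend on $x_i$. Our argument says
nothing about minimality for narrower classes of refinements, a question raised in \cite{TR}.

\end{document}
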